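\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{\mathbb{R}}
\def\cN{\mathcal{N}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\bf\Large Dispersion in the Calogero model,\\ uniformly in the number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the density of a tagged particle in the $N$-body exchange-Calogero model
obeys a dispersive estimate with a constant independent of $N$ if and only if the coupling
$g$ is rational. For $g=a/b$ in lowest terms, the best such constant is exactly $b$ times
that of a free particle. Strichartz and Hausdorff--Young inequalities uniform in $N$ follow
at every rational coupling, in particular for the ordinary Calogero gas. The proof counts
the particles that cross a given point under the flow generated by one exchange momentum.
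\end{abstract}

\section{Introduction}

A quantum particle released on a line spreads out. If it is free and has unit mass, its
probability density satisfies
\be\label{free}
\rho_t(x)\le \frac{1}{2\pi|t|}\Bigl(\int\sqrt{\rho_0}\Bigr)^2 .
\ee
This estimate, and the Strichartz inequalities that follow from it, underlie much of the
analysis of Schr\"odinger equations. It continues to hold for each particle of an ideal
gas, however entangled the state. It is natural to ask whether it survives, up to a
constant independent of the number $N$ of particles, when the particles interact.

Little is known about this question outside perturbation theory. Hong \cite{Hong} proved
one-particle Strichartz estimates for $N$-body systems in dimension at least three, for
pair potentials obeying a smallness condition that depends on $N$. Estimates without
smallness are available for certain two-body problems \cite{CGMZ}, among them the inverse
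square potential \cite{BPST,KT}. To our knowledge, no estimate of the form (\ref{free}),
uniform in $N$, has been established for a gas with a fixed pair interaction that is not
equivalent to an ideal gas.

The Calogero model \cite{Cal} is a natural place to decide the question. Its interaction is
strong and has long range, and it realizes fractional statistics on the line \cite{Pol89}.
It is also diagonalized by the joint eigenfunctions of the commuting exchange, or Dunkl,
operators \cite{Dunkl,Pol92}. The dispersive estimates usually derived from these
eigenfunctions (see e.g.\ \cite{Mej}) involve weighted norms in all $N$ variables, with
exponents that depend on $N$, and do not give (\ref{free}). Closest in spirit to what we
need is Suragan's recent Hausdorff--Young inequality for the classical nonlinear Fourier
transform \cite{Sur}, whose constant does not depend on the size of the data.

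We will answer the question for the exchange-Calogero model, which contains the bosonic,
fermionic and spin models as symmetry sectors. The answer is arithmetic. At integer coupling
(\ref{free}) holds as it stands. At coupling $a/b$ it holds with an extra factor $b$, which
cannot be lowered. At irrational coupling no constant works for all $N$. Denominators are
known to play a role in the dynamical correlations of the Sutherland model \cite{Ha} and in
energy bounds for anyons \cite{LS}, although we will not use those results.

\section{The exchange-Calogero model}

We consider $N$ particles of unit mass with coupling $g>0$ and Hamiltonian
\be\label{ham}
H=-\frac12\sum_{i=1}^N\partial_i^2+\sum_{i<j}\frac{g(g-M_{ij})}{(x_i-x_j)^2},
\ee
where $M_{ij}$ exchanges $x_i$ and $x_j$. On symmetric states this is the ordinary Calogero
model, with behavior $|x_i-x_j|^g$ at coincidence points. To define $H$ precisely, put
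\[
w(x)=\prod_{i<j}|x_i-x_j|^{2g},\qquad
T_i=\partial_i+g\sum_{j\ne i}\frac{1}{x_i-x_j}(1-M_{ij}).
\]
We will use the following standard facts \cite{Dunkl,Opdam,dJ,Ros}.

The $T_i$ commute and are antisymmetric on Schwartz functions in $L^2(\R^N,w\,dx)$. The
system $T_iE=y_iE$, $E(0,y)=1$ has a unique real analytic solution $E_N(x,y)$. It is entire
in $(x,y)$, symmetric under $x\leftrightarrow y$, and invariant under simultaneous
permutations of $x$ and $y$. It obeys $E_N(\lambda x,y)=E_N(x,\lambda y)$, and for real
$x,k$ one has $|E_N(ix,k)|\le1$ and $E_N(-ix,k)=\overline{E_N(ix,k)}$. With Mehta's integral
\be\label{mehta}
c_N=\int e^{-|x|^2/2}\,w\,dx=(2\pi)^{N/2}\prod_{j=1}^N\frac{\Gamma(1+jg)}{\Gamma(1+g)},
\ee
the scattering states
\[
u_N(x,k)=c_N^{-1}\sqrt{w(x)w(k)}\;E_N(ix,k)
\]
form the kernel of a unitary operator $U_N$ on $L^2(\R^N)$, the inverse Dunkl transform.
The operator $w^{-1/2}U_Nw^{1/2}$ is a homeomorphism of Schwartz space, and $U_N^{-1}$ is
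$U_N$ followed by $x\to-x$. For $N=1$ we have $u_1=e^{ixk}/\sqrt{2\pi}$.

The self-adjoint realization of (\ref{ham}) is $H=U_N\frac12|k|^2U_N^{-1}$. The Dunkl heat
kernel \cite{Ros}, continued to imaginary time, gives for $\psi_t=e^{-itH}\psi_0$
\be\label{prop}
\psi_t(x)=\zeta\,|t|^{-N/2}\,e^{i|x|^2/2t}\;
U_N\bigl[e^{i|\cdot|^2/2t}\psi_0\bigr](-x/t),
\ee
where $\zeta$ is a phase independent of $x$.

We tag the first particle and write $x=(x_1,x')$, $k=(k_1,k')$. Its density is
\[
\rho_t(x_1)=\int|\psi_t(x_1,x')|^2\,dx' .
\]
For identical particles this is the one-body density divided by $N$. Let $\kappa_N(g)$ be
the smallest constant such that
\be\label{disp}
\|\rho_t\|_{L^\infty}\le\frac{\kappa_N(g)}{2\pi|t|}\Bigl(\int\sqrt{\rho_0}\Bigr)^2
\ee
for all $\psi_0\in L^2(\R^N)$ and $t\neq0$. Our result is the following.

\medskip\noindent{\bf Theorem.} {\it Let $b$ be the denominator of $g$ in lowest terms, with
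$b=\infty$ if $g$ is irrational. Then}
\be\label{main}
\kappa_N(g)\le\min(N,b)\quad\text{\it for all }N,\qquad\quad
\lim_{N\to\infty}\kappa_N(g)=b .
\ee

Before proving it, let us draw its consequences. Write $\|F\|_{p,2}$ for the norm of
$L^p(dx_1;L^2(dx'))$, so that $\|\psi_t\|_{p,2}=\|\sqrt{\rho_t}\|_{L^p}$. The phases in
(\ref{prop}) do not affect these norms. Hence $\kappa_N$ is also the smallest constant in
\be\label{RL}
\|U_NV\|_{\infty,2}^2\le\frac{\kappa_N}{2\pi}\,\|V\|_{1,2}^2,\qquad V\in L^2(\R^N).
\ee
Both $U_N$ and $e^{-itH}$ are unitary. The Riesz--Thorin theorem for Hilbert space valued
functions therefore gives, for $2\le r\le\infty$ and $1/r+1/r'=1$,
\begin{align*}
\|U_N^{\pm1}V\|_{r,2}&\le\Bigl(\frac{\kappa_N}{2\pi}\Bigr)^{\frac12-\frac1r}\|V\|_{r',2},\\
\|\sqrt{\rho_t}\|_{L^r}&\le\Bigl(\frac{\kappa_N}{2\pi|t|}\Bigr)^{\frac12-\frac1r}
\|\sqrt{\rho_0}\|_{L^{r'}} .
\end{align*}
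The first line is a Hausdorff--Young inequality between the distributions of position and of
asymptotic momentum. Now let $2/q+1/r=1/2$ with $4\le q<\infty$. By the second line and the
Hardy--Littlewood--Sobolev inequality in time, the operator
$F\mapsto\int e^{-i(t-s)H}F(s)\,ds$ has norm at most $C_q^2\kappa_N^{2/q}$ from
$L^{q'}_tL^{r'}_{x_1}L^2_{x'}$ to $L^{q}_tL^{r}_{x_1}L^2_{x'}$. The usual $TT^*$ argument
\cite{GV} then yields the Strichartz estimates
\be\label{str}
\|\sqrt{\rho}\,\|_{L^q_tL^r_x}\le C_q\,\min(N,b)^{1/q}\,\|\psi_0\|,
\ee
with $C_q$ depending only on $q$. For instance, $\iint\rho_t^3\,dx\,dt\le Cb$ for every
normalized state of any number of particles. By Minkowski's inequality, these upper bounds
extend to mixed states and to particles with internal degrees of freedom.

\section{The dispersive constant}

Everything will follow from an operator formula for $\kappa_N$. By a {\it step} we mean a
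smooth nondecreasing function $h$ that equals $0$ near $-\infty$ and $1$ near $+\infty$. On
$L^2(\R^N,dk)$, $N\ge2$, define
\[
\Theta(k)=\prod_{j=2}^Ne^{\frac{i\pi g}{2}\sgn(k_j-k_1)},\qquad
\cN_h=U_{N-1}^{*}\Bigl(\sum_{j=2}^Nh(x_j)\Bigr)U_{N-1},
\]
where $U_{N-1}$ acts on $k'$, and put
\be\label{Bh}
B_h=1+\Theta^*\cN_h\Theta-\Theta\,\cN_h\Theta^* .
\ee
The formula in question is
\be\label{key}
B_h\ge0\quad\text{for every step }h,\qquad\quad\kappa_N=\sup_h\|B_h\| .
\ee
As we will see, $B_h$ counts the particles that cross the step while the tagged particle is
carried from $-\infty$ to $+\infty$. We first use (\ref{key}) for two particles, then for
$N$ particles, and we prove it in Section~\ref{cross}.

For lower bounds it is convenient to remove the tagged particle. On $L^2(\R^n,dk)$ let $R_n$
be multiplication by $\#\{j:k_j>0\}$, and put
\be\label{Bn}
\begin{gathered}
Z_n=e^{i\pi gR_n},\qquad \cN_n=U_n^*\,\#\{j:x_j>0\}\,U_n,\\
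B_n=1+Z_n^*\cN_nZ_n-Z_n\cN_nZ_n^* .
\end{gathered}
\ee
For $n=0$ the space is $\mathbb{C}$ and $B_0=1$. Take $N=n+1$ and test $B_h$ on
$\chi(k_1)v(k')$, with $\chi$ and $v$ normalized. Let $h$ tend to the indicator function of
$(0,\infty)$, and then let $\chi$ concentrate at $0$. In these limits $\cN_h\to\cN_n$ and
$\Theta(k_1,\cdot)\to e^{-i\pi gn/2}Z_n$ strongly. Thus (\ref{key}) implies
\be\label{low}
\kappa_{n+1}\ge\langle v,B_nv\rangle\qquad\text{for all unit vectors }v\in L^2(\R^n).
\ee

\subsection{The 2-body constant}

For $N=2$ we have $\Theta=\cos\frac{\pi g}2+i\eta\sin\frac{\pi g}2$, with
$\eta=\sgn(k_2-k_1)$. Therefore
\[
B_h=1+i\sin(\pi g)\,\bigl[\cN_h-\tfrac12\,,\eta\bigr].
\]
Since $0\le\cN_h\le1$, the commutator has norm at most one, and $\kappa_2\le1+|\sin\pi g|$.

To saturate this bound, let $e_\pm=U_1^*\,1_{\{\pm x>0\}}U_1$. Take a real normalized
$\varphi\in C_c^\infty(0,\infty)$ and set
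\[
\varphi_0(k)=i\varphi(-k),\qquad\varphi_1(k)=\varphi(k),
\]
so that $R_1\varphi_l=l\varphi_l$. The functions $|U_1\varphi_l|^2$ are even, and off the
diagonal the kernel of $e_+$ is $1/(2\pi i(k-k'))$. Hence
\[
\langle\varphi_l,e_+\varphi_l\rangle=\frac12,\qquad
\langle\varphi_1,e_+\varphi_0\rangle
=\frac1{2\pi}\iint\frac{\varphi(k)\varphi(k')}{k+k'}\,dk\,dk' .
\]
The best constant in Hilbert's inequality is $\pi$. We can therefore choose $\varphi$ so that
the matrices of $e_\pm$ in the pair $\varphi_0,\varphi_1$ are arbitrarily close to
\be\label{qubit}
\frac12\begin{pmatrix}1&\pm1\\ \pm1&1\end{pmatrix}.
\ee
In the same pair $\sgn k={\rm diag}(-1,1)$. The matrix of $B_1=1+i\sin(\pi g)[e_+,\sgn k]$
then has eigenvalues arbitrarily close to $1\pm\sin\pi g$, and (\ref{low}) gives
\[
\kappa_2(g)=1+|\sin\pi g| .
\]
Already for two particles the constant depends only on $g$ modulo $1$.

\subsection{The $N$-body constant}

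We begin with the upper bounds. Since $0\le\cN_h\le N-1$, we have $0\le B_h\le N$, and so
$\kappa_N\le N$. (For $N=1$ this is (\ref{free}).)

Let now $g=a/b$. Then $\Theta^{2b}=(-1)^{a(N-1)}$ is a scalar. The conjugates of (\ref{Bh})
by even powers of $\Theta$ form a telescoping sum:
\[
\sum_{m=0}^{b-1}\Theta^{-2m}B_h\,\Theta^{2m}
=b+\Theta^{1-2b}\cN_h\Theta^{2b-1}-\Theta\,\cN_h\Theta^{-1}=b .
\]
Every term on the left is nonnegative by (\ref{key}). Hence $B_h\le b$, which proves
$\kappa_N\le b$. At integer coupling $B_h$ is simply the identity.

For the lower bound we add particles one at a time, each on a much larger length scale than
all the previous ones. We need the behavior of the scattering states when one particle is
far from the others:
\be\label{asym}
\lim_{x_1\to\pm\infty}e^{-ix_1k_1}\,u_N(x,k)
=\frac{1}{\sqrt{2\pi}}\;\Theta(k)^{\pm1}\,u_{N-1}(x',k').
\ee
This holds for each fixed $x'$, uniformly for $k$ in compact sets on which the $k_j$ are
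distinct. It too is proved in Section~\ref{cross}. We will also use the elementary fact that
almost everywhere convergence, together with convergence of the $L^2$ norms, implies
convergence in $L^2$.

For $V\in L^2(\R^{n+1})$ put $V_L(k)=L^{1/2}V(Lk_1,k')$, where the first variable now belongs
to the added particle. Suppose first that $V$ is smooth, with compact support on which the
components of $k'$ are distinct and nonzero. Then
\[
L^{1/2}(U_{n+1}V_L)(Ly,x')=\int u_{n+1}\bigl((Ly,x'),(p/L,k')\bigr)\,V(p,k')\,dp\,dk' .
\]
By (\ref{asym}), for $\pm y>0$ this converges as $L\to\infty$ to
\[
e^{\mp i\pi gn/2}\,\bigl((U_1\otimes U_nZ_n^{\pm1})V\bigr)(y,x').
\]
The limit function has squared norm $\sum_\pm\|(e_\pm\otimes1)V\|^2=\|V\|^2$. The convergence
therefore holds in $L^2$, and by density it holds for every $V$. (For $n=0$ it is an
identity.) Counting positive coordinates, we obtain
$\langle V_L,\cN_{n+1}V_L\rangle\to\langle V,\cN'V\rangle$, where
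\begin{align*}
\cN'&=e_+\otimes(1+Z_n^*\cN_nZ_n)+e_-\otimes Z_n\cN_nZ_n^*\\
&=1\otimes Z_n\cN_nZ_n^*+e_+\otimes B_n\\
&=1\otimes(1+Z_n^*\cN_nZ_n)-e_-\otimes B_n .
\end{align*}
The dilation $V\mapsto V_L$ commutes with $R_{n+1}$, and $Z_{n+1}=Z_1\otimes Z_n$. We use the
second expression for $\cN'$ in $Z_{n+1}^*\cN'Z_{n+1}$ and the third in
$Z_{n+1}\cN'Z_{n+1}^*$. The terms $1\otimes\cN_n$ and the constants then cancel in
(\ref{Bn}), leaving
\be\label{rec}
\begin{gathered}
\lim_{L\to\infty}\langle V_L,B_{n+1}V_L\rangle=\langle V,B'V\rangle,\\
B'=Z_{n+1}^*(e_+\otimes B_n)Z_{n+1}+Z_{n+1}(e_-\otimes B_n)Z_{n+1}^* .
\end{gathered}
\ee

This recursion can be bounded from below by a scalar one. Define numbers $\nu_n(m)\in[0,1]$,
vanishing unless $0\le m\le n$, by $\nu_0(m)=\delta_{m,0}$ and
\be\label{nu}
\nu_{n+1}(m)=\cos^2(\pi gm)\,\nu_n(m)+\sin^2(\pi gm)\,\nu_n(m-1).
\ee
We claim that for every $n$ and $\epsilon>0$ there are unit vectors $v_0,\dots,v_n$, with
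$R_nv_m=mv_m$, such that every $v=\sum_mz_mv_m$ satisfies
\be\label{claim}
\langle v,B_nv\rangle\ge\Bigl|\sum_m\sqrt{\nu_n(m)}\;z_m\Bigr|^2-\epsilon\|v\|^2 .
\ee
This is clear for $n=0$. Assume it for $n$, and choose $\varphi_0,\varphi_1$ so that the
matrices of $e_\pm$ are within $\epsilon/(n+1)$ of (\ref{qubit}) in operator norm. The vectors
$\varphi_l\otimes v_m$ are orthonormal, and $Z_{n+1}$ multiplies them by $e^{i\pi g(l+m)}$.
For $V=\sum z_{lm}\,\varphi_l\otimes v_m$ put
\[
X_\pm=\sum_{l,m}(\pm1)^l\,e^{\pm i\pi g(l+m)}\sqrt{\nu_n(m)}\;z_{lm}.
\]
We have $0\le e_\pm\le1$ and $\sum_m\nu_n(m)\le n+1$. Inserting first (\ref{claim}) and then
(\ref{qubit}) in (\ref{rec}) therefore gives
\[
\langle V,B'V\rangle\ge\tfrac12|X_+|^2+\tfrac12|X_-|^2-4\epsilon\|V\|^2
\ge|\Lambda(V)|^2-4\epsilon\|V\|^2 ,
\]
where
\[
\Lambda(V)=\frac{X_++X_-}{2}
=\sum_m\sqrt{\nu_n(m)}\,\Bigl(\cos(\pi gm)\,z_{0m}+i\sin\bigl(\pi g(m+1)\bigr)\,z_{1m}\Bigr).
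\]
Within our finite dimensional space, the eigenspace $R_{n+1}=m$ is spanned by those of
$\varphi_0\otimes v_m$ and $\varphi_1\otimes v_{m-1}$ that are defined. By (\ref{nu}), the
functional $\Lambda$ has norm $\sqrt{\nu_{n+1}(m)}$ there. Choose a unit vector $V_m$ in this
eigenspace with $\Lambda(V_m)=\sqrt{\nu_{n+1}(m)}$. The convergence in (\ref{rec}) is uniform
on the unit sphere of a finite dimensional space. For large $L$ the vectors $(V_m)_L$
therefore satisfy (\ref{claim}) for $n+1$, with $5\epsilon$ in place of $\epsilon$. Since
$\epsilon$ was arbitrary, the claim follows.

Taking $z_m$ proportional to $\sqrt{\nu_n(m)}$ in (\ref{claim}) and using (\ref{low}), we find
\be\label{lownu}
\kappa_{n+1}\ge\sum_m\nu_n(m).
\ee
Now $\nu_n(0)=1$ for all $n$, and
\[
1-\nu_{n+1}(m)=\cos^2(\pi gm)\bigl(1-\nu_n(m)\bigr)+\sin^2(\pi gm)\bigl(1-\nu_n(m-1)\bigr).
\]
For $1\le m<b$ we have $\cos^2(\pi gm)<1$. Induction on $m$ shows that $\nu_n(m)\to1$ as
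$n\to\infty$ for each $0\le m<b$. Hence $\liminf_N\kappa_N\ge b$, also when $b=\infty$. This
establishes (\ref{main}), given (\ref{key}) and (\ref{asym}).

\subsection{The crossing formula}\label{cross}

It remains to justify these two relations. We start with (\ref{asym}), adapting the
differential equation method that R\"osler and de Jeu \cite{RdJ} used when all the particles
separate.

Let $x'$ range over a bounded subset of $\mathbb{C}^{N-1}$, and $k$ over a compact set of real
vectors with distinct components. For large $\pm x_1$ and each rearrangement $p$ of $k$, put
\[
Y_p=\prod_{j\ge2}\bigl(\pm(x_1-x_j)\bigr)^g\;e^{-ix_1p_1}\,E_N(ix,p).
\]
Since $E_N(iM_{1j}x,p)=E_N(ix,M_{1j}p)$, the eigenvalue equation for $T_1$ reads
\[
\partial_1Y_p=g\sum_{j\ge2}\frac{e^{ix_1(p_j-p_1)}}{x_1-x_j}\;Y_{M_{1j}p}.
\]
This is a finite system $\partial_1Y=AY$ with $A=O(|x_1|^{-1})$. All its frequencies are
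bounded away from zero, so integration by parts shows that
$\tilde A=\int_{x_1}^{\pm\infty}A$ is also $O(|x_1|^{-1})$. Consequently
\[
\partial_1\bigl((1+\tilde A)Y\bigr)=\tilde AAY=O(x_1^{-2})\,|Y| .
\]
By Gronwall's inequality $Y$ is bounded and converges as $x_1\to\pm\infty$, uniformly in $x'$
and $k$. The same is then true of
\[
|x_1|^{(N-1)g}\,e^{-ix_1k_1}E_N(ix,k).
\]
Its limit $\mathcal E_\pm(x',k)$ is entire in $x'$, and the $x'$-derivatives converge as well.

For $j\ge2$, the operator $T_j$ differs from the corresponding $(N-1)$-body operator by
$g(x_j-x_1)^{-1}(1-M_{1j})$. Because $Y$ is bounded, this term contributes $O(|x_1|^{-1})$ to
the rescaled eigenvalue equation. So $\mathcal E_\pm$ solves the $(N-1)$-body system, and by
uniqueness
\be\label{fact}
\mathcal E_\pm(x',k)=\mathcal E_\pm(0,k)\,E_{N-1}(ix',k').
\ee

To find the prefactor we need $E_N$ on a coordinate axis. It is known to be a Dirichlet
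average of exponentials (see \cite{Xu}), and the form we need takes only a few lines to
derive. Let $\phi_j(t)=t^{Ng}E_N(it\mathbf e_j,k)$ for $t>0$, with $\mathbf e_j$ the $j$-th
unit vector. The equation for $T_j$ at the point $t\mathbf e_j$ is
\[
\phi_j'=ik_j\phi_j+\frac gt\sum_{l=1}^N\phi_l .
\]
For ${\rm Re}\,z>0$ let $\hat\phi_j(z)$ and $\mu(z)$ be the Laplace transforms of $\phi_j$ and
of $gt^{-1}\sum_l\phi_l$. Then $(z-ik_j)\hat\phi_j=\mu$ and $\mu'=-g\sum_l\hat\phi_l$, while
$\mu\sim\Gamma(1+Ng)z^{-Ng}$ as $z\to+\infty$. It follows that
\[
\hat\phi_1(z)=\Gamma(1+Ng)\,(z-ik_1)^{-1-g}\prod_{j\ge2}(z-ik_j)^{-g}.
\]
We invert the transform and deform the contour into loops around the half-lines
$ik_j+(-\infty,0]$. By Watson's lemma for loop integrals, the points $ik_j$ with $j\ge2$
contribute $O(t^{g-1})$, and the point $ik_1$ gives the leading term, of order $t^g$. Thus
\[
\mathcal E_+(0,k)=\frac{\Gamma(1+Ng)}{\Gamma(1+g)}\prod_{j\ge2}\bigl(i(k_1-k_j)\bigr)^{-g}
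=\frac{c_N}{\sqrt{2\pi}\,c_{N-1}}\;\frac{\Theta(k)}{\prod_{j\ge2}|k_1-k_j|^{g}},
\]
where we used (\ref{mehta}). The value $\mathcal E_-(0,k)$ is its complex conjugate. Inserting
these in (\ref{fact}) and restoring the weights gives (\ref{asym}).

We turn to (\ref{key}). The argument uses a positive commutator, in the manner of Kato's
theory of smooth operators \cite{Kato}. Let $\mathcal D$ be the space of smooth functions on
$\R^N$ with compact support on which the $k_j$ are distinct. For $V\in\mathcal D$ put
\[
F_s=U_N(e^{-isk_1}V),\qquad f_s=w^{-1/2}F_s .
\]
The functions $f_s$ are Schwartz and obey $\partial_sf_s=-T_1f_s$.

The commutator of $T_1$ with $h(x_1)$ contains exchange terms of no definite sign. They
disappear if we count all the particles, since $n_h(x)=\sum_{j=1}^Nh(x_j)$ commutes with every
$M_{ij}$. Hence $[T_1,n_h]=h'(x_1)$, and the antisymmetry of $T_1$ gives
\be\label{flux}
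\frac{d}{ds}\int n_h\,|F_s|^2\,dx=\int h'(x_1)\,|F_s|^2\,dx\ \ge\ 0 .
\ee
By (\ref{asym}), as $s\to\pm\infty$ we have pointwise
\[
F_s(s+y,x')\longrightarrow\bigl((U_1\otimes U_{N-1})\,\Theta^{\pm1}V\bigr)(y,x').
\]
Both sides have norm $\|V\|$, so the convergence holds in $L^2$. The integral
$\int n_h|F_s|^2$ therefore tends to $\|V\|^2+\langle\Theta V,\cN_h\Theta V\rangle$ as
$s\to+\infty$, and to $\langle\Theta^*V,\cN_h\Theta^*V\rangle$ as $s\to-\infty$. Integrating
(\ref{flux}) we obtain the crossing formula
\be\label{crossing}
\langle V,B_hV\rangle=\int_{-\infty}^\infty ds\int h'(x_1)\,|F_s(x)|^2\,dx .
\ee
Since $\mathcal D$ is dense and $B_h$ is bounded, this proves $B_h\ge0$.

To relate (\ref{crossing}) to $\kappa_N$, define
\[
G(x,k_1)=\int u_N(x,k)V(k)\,dk',\qquad \gamma(x_1,k_1)=\int|G(x,k_1)|^2\,dx' .
\]
The function $G$ is continuous and compactly supported in $k_1$, and $\gamma$ is lower
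semicontinuous by Fatou's lemma. We have $F_s(x)=\int e^{-isk_1}G(x,k_1)\,dk_1$, so
Plancherel's theorem in $s$ turns (\ref{crossing}) into
\be\label{planch}
\langle V,B_hV\rangle=2\pi\iint h'(x_1)\,\gamma(x_1,k_1)\,dx_1\,dk_1 .
\ee
Note that replacing $V$ by $\chi(k_1)V$, with $\chi$ smooth, replaces $G$ by $\chi G$.

Suppose that $B_h\le\kappa$ for all steps $h$. Apply (\ref{planch}) to $\chi V$, and let $h'$
and $|\chi|^2$ be approximate delta functions at given points. By lower semicontinuity,
\be\label{fiber}
2\pi\,\gamma(x_1,k_1)\le\kappa\int|V(k_1,k')|^2\,dk'\qquad\text{for all }x_1,k_1 .
\ee
Since $U_NV=\int G\,dk_1$, Minkowski's inequality gives (\ref{RL}) with constant $\kappa$ for
$V\in\mathcal D$. The space $\mathcal D$ is dense for the norm $\|V\|+\|V\|_{1,2}$, so
$\kappa_N\le\kappa$.

Conversely, let $V\in\mathcal D$ and apply (\ref{RL}) to $\chi V$. The resulting bound holds
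at every $x_1$, because $\int|U_N(\chi V)|^2dx'$ is lower semicontinuous. If $\chi\ge0$ is an
approximate delta function at $k_1$, then $U_N(\chi V)(x)\to G(x,k_1)$ pointwise. Fatou's
lemma gives (\ref{fiber}) with $\kappa=\kappa_N$, and (\ref{planch}) then gives
$B_h\le\kappa_N$. This proves (\ref{key}) and completes the proof of the theorem.

The last argument has a byproduct. Suppose that $V$ is supported where $\#\{j:k_j<k_1\}$ has a
fixed value. There $\Theta$ is constant, so $\langle V,B_hV\rangle=\|V\|^2$, and the same is
true for $\chi V$. Thus (\ref{fiber}) holds with $\kappa=1$. By (\ref{prop}), the free estimate
(\ref{free}) holds for every $g>0$ and every $N$ whenever the tagged particle initially has a
definite number of particles to its left.

\section{Conclusions and open issues}

We determined when the exchange-Calogero model obeys a one-particle dispersive estimate
uniformly in $N$, and found the best constant. Carrying one particle through the gas multiplies
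the state by the phase $\Theta^2$. At coupling $a/b$ the state returns to itself after $b$
passages, so that on average exactly $b$ particles have crossed any given point. Since
crossings occur in one direction only, no single passage can account for more than $b$ of them.
States with many widely separated length scales come arbitrarily close to this bound.

The upper bounds, including the Strichartz estimates (\ref{str}), hold in every symmetry
sector. The states used for the lower bound, on the other hand, distinguish the tagged particle
from the others. We have therefore not shown that the factor $b$ is needed for identical
spinless bosons, and their density may obey a uniform estimate at irrational coupling too. Nor
have we shown that the Strichartz constants must grow with $b$.

Another question is the rate at which $\kappa_N$ diverges for irrational $g$. It lies between
the right side of (\ref{lownu}) and $N$, and (\ref{nu}) suggests that it is governed by the
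Diophantine properties of $g$. Finally, the crossing formula needed only an exchange momentum
and the phase acquired in a passage through the gas. It would be interesting to know what it
yields for the hyperbolic model and for the delta function gas, where this phase varies
continuously with the momenta.

\begin{thebibliography}{99}

\bibitem{Hong} Y.~Hong, {\it Strichartz estimates for $N$-body Schr\"odinger operators with
small potential interactions}, Discrete Contin. Dyn. Syst. 37 (2017) 5355.

\bibitem{CGMZ} J.~Chong, M.~Grillakis, M.~Machedon and Z.~Zhao, {\it Global estimates for the
Hartree--Fock--Bogoliubov equations}, Comm. Partial Differential Equations 46 (2021) 2015.

\bibitem{BPST} N.~Burq, F.~Planchon, J.~Stalker and A.~S.~Tahvildar-Zadeh, J. Funct. Anal. 203
(2003) 519.

\bibitem{KT} H.~Kova\v{r}\'{\i}k and F.~Truc, Math. Model. Nat. Phenom. 9 (2014) 170.

\bibitem{Cal} F.~Calogero, J. Math. Phys. 12 (1971) 419.

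\bibitem{Pol89} A.~P.~Polychronakos, Nucl. Phys. B324 (1989) 597.

\bibitem{Dunkl} C.~F.~Dunkl, Trans. Amer. Math. Soc. 311 (1989) 167; Contemp. Math. 138 (1992)
123.

\bibitem{Pol92} A.~P.~Polychronakos, Phys. Rev. Lett. 69 (1992) 703; L.~Brink, T.~H.~Hansson
and M.~A.~Vasiliev, Phys. Lett. B286 (1992) 109.

\bibitem{Mej} H.~Mejjaoli, {\it Dunkl--Schr\"odinger semigroups and applications}, Appl. Anal.
92 (2013) 1597.

\bibitem{Sur} D.~Suragan, {\it The nonlinear Hausdorff--Young inequality}, arXiv:2608.15895.

\bibitem{Ha} Z.~N.~C.~Ha, Phys. Rev. Lett. 73 (1994) 1574; F.~Lesage, V.~Pasquier and
D.~Serban, Nucl. Phys. B435 (1995) 585.

\bibitem{LS} D.~Lundholm and J.~P.~Solovej, Comm. Math. Phys. 322 (2013) 883.

\bibitem{Opdam} E.~M.~Opdam, Compositio Math. 85 (1993) 333.

\bibitem{dJ} M.~F.~E.~de Jeu, {\it The Dunkl transform}, Invent. Math. 113 (1993) 147.

\bibitem{Ros} M.~R\"osler, Comm. Math. Phys. 192 (1998) 519; {\it Dunkl operators: theory and
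applications}, Lecture Notes in Math. 1817 (2003) 93.

\bibitem{GV} J.~Ginibre and G.~Velo, Comm. Math. Phys. 144 (1992) 163.

\bibitem{RdJ} M.~R\"osler and M.~de Jeu, {\it Asymptotic analysis for the Dunkl kernel},
J. Approx. Theory 119 (2002) 110.

\bibitem{Xu} Y.~Xu, {\it Intertwining operator associated to symmetric groups and summability
on the unit sphere}, J. Approx. Theory 272 (2021).

\bibitem{Kato} T.~Kato, Math. Ann. 162 (1966) 258; Studia Math. 31 (1968) 535.

\end{thebibliography}

\end{document}
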